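\documentclass[aps,prl,reprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\g{\gamma}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\rdrdst{R(D^{(*)})}
\def\CU{C_9^{\rm U}}
\def\tr{{\rm tr}\,}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{One-parameter resolution of the $b\to s\ell\ell$ and $R(D^{(*)})$ anomalies\\ without lepton mixing or large meson mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator that enhances $R(D)$ and $R(D^*)$ also lowers the $b\to s\ell\ell$ coefficient $C_9$ through a tau loop, but $B_s$ mixing limits this effect. We show that the left- and right-handed tau can cancel each other in meson mixing while adding in $C_9$, and give the necessary and sufficient condition for the cancellation. It leads to an effective theory with one real parameter and no new fermions, which fits both anomalies and keeps $R_{K^{(*)}}\simeq1$. Its lepton-loop contributions to $K$, $D$, $B_d$ and $B_s$ mixing all vanish up to terms of order $m_\tau^2$. It predicts ${\rm BR}(B\to K^*\tau\tau)\simeq6\times10^{-5}$, with a maximal $CP$-violating phase between the vector and axial couplings.
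\end{abstract}
\maketitle

{\em Introduction and the data} -- Semileptonic $B$ decays continue to depart from the standard model (SM) in both charged and neutral currents. In 2017, Choudhury, Kundu, Mandal and Sinha~\cite{CKMS} described both departures with two four-fermion operators of equal strength and a $\tau$--$\mu$ mixing angle. The data have since changed character, and we begin with their present state.

The charged-current observables are
\beq
\rdrdst=\frac{{\rm BR}(B\to D^{(*)}\tau\nu)}{{\rm BR}(B\to D^{(*)}\ell\nu)}\,,\qquad \ell=e,\mu\,.
\eeq
A left-handed interaction multiplies both by one factor $r$. A fit to the August 2026 world data gives~\cite{Serao}\footnote{Ref.~\cite{Serao} quotes the ranges $[1.060,1.214]$ and $[1.001,1.130]$ for $\chi^2\le5.99$, with minima $1.06$ and $1.08$. We convert these to Gaussian errors.}
\beq
\label{data:r}
r=\begin{cases}1.136\pm0.035 & ({\rm set\ I}),\\ 1.064\pm0.029 & ({\rm set\ II}).\end{cases}
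\eeq
Set II includes a preliminary BaBar measurement that is in tension with the earlier one, while set I omits it. We use both.

In the neutral current, the muon-to-electron ratios $R_K$ and $R_{K^*}$ now agree with unity~\cite{RK}. The rates and angular distributions of $B\to K^{(*)}\mu\mu$ and $B_s\to\phi\mu\mu$ remain anomalous. They are described by a lepton-universal shift of $C_9$~\cite{AGH},
\beq
\label{data:C9}
\CU=-0.84\pm0.10\,.
\eeq
Charm loops could imitate such a shift. We assume here that it is due to new physics (NP).

Other observables show no deviation. The 90\% C.L. limits collected in Ref.~\cite{Balta} are
\beq
\label{data:tautau}
\begin{aligned}
{\rm BR}(B^+\to K^+\tau\tau)&<5.6\times10^{-4},\\
{\rm BR}(B^0\to K^{*0}\tau\tau)&<2.5\times10^{-4},\\
{\rm BR}(B_s\to\phi\tau\tau)&<4.1\times10^{-4},\\
{\rm BR}(B_s\to\tau\tau)&<5.2\times10^{-3},
\end{aligned}
\eeq
together with $R^\nu_{K^*}<2.7$, where $R^\nu_{K^{(*)}}$ is the $B\to K^{(*)}\nu\bar\nu$ rate divided by its SM value. The $B_s$ mass difference and mixing phase also agree with the SM, whose prediction for the former is accurate to about 4\%~\cite{Lenz}. Writing $M_{12}=M_{12}^{\rm SM}(1+h)$, we adopt the generous bound
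\beq
\label{data:h}
|h|<0.15\,.
\eeq

The most economical link known between Eqs.~(\ref{data:r}) and (\ref{data:C9}) uses one left-handed operator. Gauge invariance ties $b\to c\tau\nu$ to $b\to s\tau\tau$~\cite{Capdevila}, and closing the tau pair into a photon~\cite{BH} generates $\CU$~\cite{CGMS,Alguero}. The latest analysis, which takes the coefficients to be real, is Ref.~\cite{Balta}. A right-handed tau can also run in the loop~\cite{CFS}. With either chirality, however, two insertions of the operator generate $B_s$ mixing, and this restricts $\CU$ in scalar leptoquark models~\cite{CFS,CMS}. Vector leptoquark models control the mixing by adding vector-like leptons~\cite{CCL,DFGNR}. It is also known that an imaginary coupling reverses the sign of a contribution to $\Delta M_s$~\cite{DKL}.

We apply this last observation to the two chiralities of the tau. The resulting theory has one parameter fewer than that of Ref.~\cite{CKMS}. Compared with the left-handed scenario, it needs exactly half the excess in $\rdrdst$ for the same $\CU$, and its leading contribution to meson mixing is zero. Like Ref.~\cite{CKMS}, we work in an effective theory and do not supply a complete ultraviolet model.

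{\em Models} -- We borrow the notation $(x,y)\equiv\bar x_L\g^\mu y_L$ from Ref.~\cite{CKMS}. The charged-current Hamiltonian is
\beq
{\cal H}=2\sqrt2\,G_FV_{cb}\,(1+\epsilon)\,(c,b)(\tau,\nu_\tau)\,,
\eeq
so that $r=|1+\epsilon|^2$. The NP part of $b\to s\tau\tau$ is
\beq
\label{eq:Hbs}
{\cal H}=N\,(s,b)\left[c_L\,\bar\tau_L\g_\mu\tau_L+c_R\,\bar\tau_R\g_\mu\tau_R\right],
\eeq
with $N=-\sqrt2\,G_F\lambda_t\alpha/\pi$ and $\lambda_t=V_{tb}V_{ts}^*$. The NP parts of the usual Wilson coefficients are
\beq
C_9^\tau=c_L+c_R\,,\qquad C_{10}^\tau=c_R-c_L\,.
\eeq
We take $V_{cb}=0.0416$, $\lambda_t=-0.0409$, $V_{cs}=0.9735$ and $\alpha=1/133$, which gives $N=1.61\times10^{-3}~{\rm TeV}^{-2}$.

Only the vector tau current mixes with the photon. The one-loop vacuum polarization gives~\cite{BH,CGMS}
\beq
\label{eq:loop}
\begin{aligned}
\CU&=-\kappa\,C_9^\tau\,,\qquad \kappa=\frac{\alpha}{3\pi}\,L\,,\\
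L&=6\int_0^1\!dx\,x(1-x)\ln\frac{\Lambda^2}{m_\tau^2-x(1-x)q^2}\,,
\end{aligned}
\eeq
where $\Lambda$ is the scale at which the light-lepton coefficient vanishes. For $\Lambda=1$~TeV and $q^2=4~{\rm GeV}^2$, one finds $L=13$ and $\kappa=0.0104$. We use this value and vary it below. The shift is the same for $e$ and $\mu$ and leaves their $C_{10}$ unchanged. Hence $R_{K^{(*)}}\simeq1$, and $B_s\to\mu\mu$ keeps its SM rate.

Consider now the two operators of Ref.~\cite{CKMS} with the most general quark flavor structure,
\begin{align}
\label{eq:general}
{\cal H}^{\rm NP}&=X^L_{ij}\,(\bar Q_i\g_\mu L_3)(\bar L_3\g^\mu Q_j)\nonumber\\
&+X^R_{ij}\,(\bar Q_i\g_\mu Q_j)(\bar\tau_R\g^\mu\tau_R)\,.
\end{align}
Here $X^{L,R}$ are Hermitian matrices, $L_3$ is the tau doublet, and $Q_i$ is the doublet containing the mass eigenstate $d_i=d,s,b$. After a Fierz transformation, the first operator couples down quarks to $\tau_L$ and up quarks to $\nu_\tau$, and supplies the charged current. It gives no $b\to s\nu\bar\nu$ at tree level.

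The current $(d_i,d_j)$ thus multiplies the lepton current
\beq
J_\mu=a\,\bar\tau_L\g_\mu\tau_L+b\,\bar\tau_R\g_\mu\tau_R\,,
\eeq
with $a=X^L_{ij}$ and $b=X^R_{ij}$. A decay rate involves the correlator $\langle JJ^\dagger\rangle$. Meson mixing requires the same flavor change twice, and so involves $\langle JJ\rangle$. The traces in the latter are
\beq
\tr\!\left[\g^\mu P(k\!\!\!/+m_\tau)\g^\nu P'(k\!\!\!/+q\!\!\!/+m_\tau)\right],
\eeq
where $P$ and $P'$ are chiral projectors. For $P=P'$, the two chiralities differ only by a term $\epsilon^{\mu\nu\rho\sigma}k_\rho q_\sigma$, which integrates to zero. For $P\ne P'$, the trace is $2m_\tau^2g^{\mu\nu}$. Therefore
\beq
\label{eq:JJ}
\langle J^\mu J^\nu\rangle=(a^2+b^2)\,\Pi_0^{\mu\nu}(q)+2ab\,m_\tau^2\,g^{\mu\nu}\,\Pi_1(q^2)\,.
\eeq
The function $\Pi_0$ diverges quadratically, and in a full theory gives a term proportional to the squared mediator mass. The function $\Pi_1$ is only logarithmic, $|\Pi_1|\simeq\ln(\Lambda^2/|q^2|)/8\pi^2$. Gluons do not attach to the lepton loop, so this decomposition holds to all orders in QCD. For $D$ mixing, $\nu_\tau$ replaces $\tau_L$, and the coefficient at $m_\tau=0$ is again $a^2+b^2$.

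The condition $a^2+b^2=0$ can be solved for all mesons at once. Define
\beq
Z=X^L+iX^R,\qquad Z'=VZV^\dagger .
\eeq
The matrix $Z$ is an arbitrary complex matrix, and $Z'$ is its form in the up-quark mass basis. Hermiticity gives $Z_{ji}^*=X^L_{ij}-iX^R_{ij}$, so that
\beq
(X^L_{ij})^2+(X^R_{ij})^2=Z_{ij}Z_{ji}^*\,.
\eeq
It follows that {\em the lepton loops in $K$, $B_d$, $B_s$ and $D$ mixing all vanish at $m_\tau=0$ if and only if}
\beq
\label{eq:criterion}
Z_{ds}Z_{sd}=Z_{db}Z_{bd}=Z_{sb}Z_{bs}=Z'_{uc}Z'_{cu}=0\,.
\eeq
With one operator, or with two whose coefficients have a real ratio, $|Z_{ij}|=|Z_{ji}|$. The condition then removes the flavor-changing decay as well. In general, only one entry of each pair has to vanish, and the decay survives.

A solution with no free angle is $Z_{ij}=2A\,\delta_{is}V_{tj}$. This matrix has one nonzero row, and $Z'_{kl}=2A\,V_{ks}\delta_{lt}$ has one nonzero column, so both satisfy Eq.~(\ref{eq:criterion}). Their adjoints do too. In terms of the top doublet $Q_t=\sum_jV_{tj}Q_j$, the two choices read
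\begin{align}
\label{eq:model}
{\cal H}^{\rm NP}=A\,\big[&(\bar Q_s\g_\mu L_3)(\bar L_3\g^\mu Q_t)\nonumber\\
&\mp i\,(\bar Q_s\g_\mu Q_t)(\bar\tau_R\g^\mu\tau_R)\big]+{\rm h.c.}
\end{align}
Here $Nc_L=V_{tb}A$ and $c_R=\mp ic_L$. The latter relation holds for every solution of Eq.~(\ref{eq:criterion}).

We fix the phase of $A$ by requiring no new weak phase in $b\to s\ell\ell$. Then $C_9^\tau=(1\mp i)c_L$ is a real number $C$, and
\beq
\label{eq:solution}
c_L=c_R^*=\frac{1\pm i}{2}\,C\,,\quad C_9^\tau=C\,,\quad C_{10}^\tau=\mp iC\,.
\eeq
Up to the sign of $i$, these are the only $b\to s$ couplings of the form (\ref{eq:general}) that cancel in $B_s$ mixing and conserve $CP$ in the light-lepton modes.

The charged current in Eq.~(\ref{eq:model}) gives
\beq
\label{eq:eps}
\epsilon=\frac{\alpha}{2\pi}\frac{V_{cs}|\lambda_t|}{V_{cb}}\,c_L=1.145\times10^{-3}\,c_L\,.
\eeq
Let $w=-\CU$ and $\xi=3V_{cs}|\lambda_t|/(2V_{cb}L)=0.110$. Equations (\ref{eq:loop}) and (\ref{eq:solution}) then give $\epsilon=(1\pm i)\xi w/2$, so that
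\beq
\label{eq:link}
r-1=\xi w+\tfrac12\xi^2w^2\,.
\eeq
The left-handed scenario, $c_R=0$, has $\epsilon=\xi w$ and exactly twice this excess.

{\em Results} -- We first note that the solution of Ref.~\cite{CKMS} is excluded, independently of $R_{K^{(*)}}$. It has $\epsilon=-2.12$ and $c_R=c_L$, so Eq.~(\ref{eq:eps}) gives $C_9^\tau\simeq-3.7\times10^3$. The tau loop, which was not included there, then yields $\CU\simeq+38$. Indeed $\kappa$ is twenty times the fitted $\sin^2\theta$. The $B\to K^*\tau\tau$ rate, from Eq.~(\ref{eq:rates}) below, exceeds its limit by a factor above 300.

To compare the scenarios without lepton mixing, we minimize
\beq
\chi^2=\left(\frac{r-r^{\rm exp}}{\Delta r}\right)^2+\left(\frac{w-0.84}{0.10}\right)^2 .
\eeq
This combines the published fits (\ref{data:r}) and (\ref{data:C9}), and is not a new global fit. Since $r(w)$ is almost linear, the minimum is
\beq
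\chi^2_{\rm min}\simeq\frac{[r(0.84)-r^{\rm exp}]^2}{(\Delta r)^2+(0.10\,r')^2}\,,
\eeq
where $r'=dr/dw$. Equation (\ref{eq:link}) has $r(0.84)=1.097$ and $r'=0.12$. The left-handed scenario has $1.194$ and $0.24$.

\begin{table}[t]
\caption{Best fits for $L=13$. Each NP scenario has one real parameter. The last column is the shift of $B_s$ mixing for scalar mediators of mass 1.5~TeV, from Eq.~(\ref{eq:h}).}
\label{tab:fit}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Scenario & Set & $\CU$ & $r$ & $\chi^2$ & $h$\\ \hline
SM & I & 0 & 1 & 85.7 & 0\\
 & II & 0 & 1 & 75.4 & 0\\
$c_R=0$~\cite{CGMS,Balta} & I & $-0.76$ & 1.18 & 1.9 & 1.1\\
 & II & $-0.62$ & 1.14 & 12.0 & 0.7\\
$c_R=c_L$ & I & $-0.87$ & 1.10 & 1.2 & 0.7\\
 & II & $-0.80$ & 1.09 & 1.0 & 0.6\\
Eq.~(\ref{eq:solution}) & I & $-0.87$ & 1.10 & 1.1 & 0\\
 & II & $-0.80$ & 1.09 & 1.1 & 0\\
\end{tabular}
\end{ruledtabular}
\end{table}

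The results are in Table~\ref{tab:fit}. Our theory has $\chi^2=1.1$ with either set, at
\beq
|A|=\begin{cases}(0.096\pm0.010)~{\rm TeV}^{-2} & ({\rm set\ I}),\\ (0.088\pm0.010)~{\rm TeV}^{-2} & ({\rm set\ II}).\end{cases}
\eeq
The left-handed scenario fits set I about equally well, but is worse by 11 units for set II. Over the range $11\le L\le15$, our $\chi^2$ stays below 2.6 for both sets, while the left-handed value for set II stays above 8. For predictions we use $w=0.84$, that is, $C=81\pm10$.

The $m_\tau^2$ term of Eq.~(\ref{eq:JJ}) is harmless. It gives $(s,b)^2$ a coefficient of size $|A|^2m_\tau^2\ln(\Lambda^2/m_b^2)/8\pi^2\simeq4\times10^{-9}~{\rm TeV}^{-2}$. This is less than $10^{-4}$ of the SM coefficient,
\beq
\label{eq:SMbox}
\frac{G_F^2m_W^2\lambda_t^2S_0}{4\pi^2}=8.6\times10^{-5}~{\rm TeV}^{-2},\qquad S_0=2.32\,.
\eeq
In $K$ mixing, both this term and the SM top box are rescaled by $|V_{td}|^2$. The $b\to d$ and $c\to u$ couplings in Eq.~(\ref{eq:model}) are zero.

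The size of the term that we have cancelled depends on the mediator, so we now compute it in a renormalizable setting. We also allow any lepton flavor structure. Promote $c_L$ and $c_R$ to complex $3\times3$ matrices, and add to Eq.~(\ref{eq:Hbs}) a matrix $c_\nu$ for the neutrinos. Let these arise from any number of scalar leptoquarks $\Phi_n$ of common mass $m$, with couplings $y^n_{qi}\,q_L\psi_i\Phi_n$ for $q=s,b$. The $\psi_i$ run over the left-handed fields $\nu$, $\ell_L$ and $\ell_R^c$ of all generations. Tree-level exchange gives ${\cal H}=-K_{ij}(s,b)(\psi_i,\psi_j)$, with
\beq
K_{ij}=\frac{1}{2m^2}\sum_ny^{n*}_{si}\,y^n_{bj}\,.
\eeq
For one scalar and one massless lepton, the box gives $(y_s^*y_b)^2(s,b)^2/(128\pi^2m^2)$~\cite{DKL}. In general, every box has this same loop integral, and the couplings around the loop sum to
\beq
\sum_{n,p,i,j}y^{n*}_{si}\,y^n_{bj}\,y^{p*}_{sj}\,y^p_{bi}=4m^4\,\tr K^2\,.
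\eeq
The blocks of $K$ are $-Nc_\nu$, $-Nc_L$ and $+Nc_R^T$, so $\tr K^2=N^2S$, where
\beq
S=\tr\!\left(c_L^2+c_R^2+c_\nu^2\right).
\eeq
Dividing by Eq.~(\ref{eq:SMbox}), we obtain
\beq
\label{eq:h}
h=\frac{\eta\,\alpha^2m^2S}{4\pi^2m_W^2S_0}=2.0\times10^{-4}\,S\left(\frac{m}{1.5~{\rm TeV}}\right)^2 .
\eeq
Here $\eta=[\alpha_s(m)/\alpha_s(m_t)]^{2/7}\simeq0.93$, and 1.5~TeV is about the direct limit on a leptoquark decaying to $b\tau$~\cite{ATLAS}. The finite box thus contains the same sum of squares as Eq.~(\ref{eq:JJ}), and it vanishes for Eq.~(\ref{eq:solution}). The real scenarios in Table~\ref{tab:fit} exceed the bound (\ref{data:h}) by factors of four to seven.

Lepton mixing cannot replace the phase, because $S$ is invariant under all rotations of the lepton fields. With tau couplings alone,
\beq
S=\tfrac12\left[(C_9^\tau)^2+(C_{10}^\tau)^2\right].
\eeq
For $m=1.5$~TeV, Eq.~(\ref{data:h}) requires $|S|<750$. Real couplings therefore give $|C_9^\tau|<39$, or $|\CU|<0.40$. For heavier scalars this limit falls as $L/m$.

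The remaining entries of the three matrices could make negative contributions to $\re S$, but these are bounded by data. We neglect electroweak running between $m$ and $m_b$ in this step. For a flavor-violating entry, the central form factors of Ref.~\cite{LFVth} give
\begin{align}
10^9\,{\rm BR}(B\to K^*\tau\ell)&=19.4\,|C_9|^2+18.1\,|C_{10}|^2\nonumber\\
&\ge36.2\left(|c_L|^2+|c_R|^2\right).
\end{align}
Such entries add $2(c_L^{\tau\ell}c_L^{\ell\tau}+c_R^{\tau\ell}c_R^{\ell\tau})$ to $S$. By the Cauchy--Schwarz inequality, its modulus is at most $2\sqrt{B_+B_-}/(36.2\times10^{-9})$, where $B_\pm$ are the limits for the two charge assignments. The nominal limits are $10$ and $8.2$, in units of $10^{-6}$, for $\tau\mu$, and $5.9$ and $4.9$ for $\tau e$~\cite{LFVexp}. The two contributions are thus at most about 500 and 300.

For neutrinos, write $c_\nu=p+ik$ with $p$ and $k$ Hermitian, and let $C_0=-6.32$ be the SM coefficient. The rate fixes $\tr(C_0+p)^2+\tr k^2=3R^\nu_{K^*}C_0^2$. Hence
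\begin{align}
\re\tr c_\nu^2&=\tr p^2+\tr(C_0+p)^2-3R^\nu_{K^*}C_0^2\nonumber\\
&\ge-3\left(R^\nu_{K^*}-\tfrac12\right)C_0^2>-270\,.
\end{align}
The same estimate applies to the $e$--$\mu$ block, where the SM coefficient is about 4.2 and the rates are below 1.5 times the SM ones. That block contributes more than $-50$. Adding the four terms and using $\re S<750$, we find
\begin{align}
\label{eq:CPbound}
(\im C_9^\tau)^2&+(\im C_{10}^\tau)^2\nonumber\\
&\ge(\re C_9^\tau)^2+(\re C_{10}^\tau)^2-3740\,.
\end{align}
Even with all these limits saturated, real tau couplings give at most $|\CU|\simeq0.63$. The central value in Eq.~(\ref{data:C9}) needs $\re C_9^\tau=81$, and so an imaginary part of norm at least 53. In this class of mediators, {\em a tau-loop explanation of the full anomaly requires large $CP$ violation in $b\to s\tau\tau$, for any lepton flavor structure.}

We turn to the signatures. Ref.~\cite{Balta} gives the $b\to s\tau\tau$ rates over the full $q^2$ range as quadratic polynomials in $C_9^\tau$ and $C_{10}^\tau$. An imaginary $C_{10}^\tau$ does not interfere with the real SM axial coupling, and enters only through its squared modulus. Those polynomials therefore become
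\beq
\label{eq:rates}
\begin{aligned}
10^8\,{\rm BR}_K&=185+2.1\,C+0.31\,C^2+0.62\,|C_{10}^\tau|^2,\\
10^8\,{\rm BR}_{K^*}&=148+4.9\,C+0.63\,C^2+0.20\,|C_{10}^\tau|^2,\\
10^8\,{\rm BR}_\phi&=170+4.8\,C+0.71\,C^2+0.22\,|C_{10}^\tau|^2.
\end{aligned}
\eeq
With $|C_{10}^\tau|=C$, the branching ratios are $6.5$, $6.0$ and $6.7$ in units of $10^{-5}$. Each has a 25\% error from $C$, in addition to that of the form factors. Rescaling the SM prediction~\cite{Bsll} by $|C_{10}^\tau/C_{10}^{\rm SM}|^2$ gives ${\rm BR}(B_s\to\tau\tau)\simeq3\times10^{-4}$. All four satisfy Eq.~(\ref{data:tautau}), and the $K^*$ mode lies only a factor of four below its limit.

The phase itself is observable. The forward-backward asymmetry in $B\to K^*\tau\tau$ is proportional to $\re(C_9^\tau C_{10}^{\tau*})$. It is large in the left-handed scenario, but vanishes here apart from the small interference with the SM.

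A direct test uses the tau spins in $B\to K\tau\tau$, away from the $\psi(2S)$, where the SM amplitude may be neglected. In the pair rest frame, let $\beta$ and $\mathbf n$ be the velocity and direction of the $\tau^-$. Let $\mathbf e_1$ be the unit vector normal to $\mathbf n$ in the decay plane, and set $\mathbf e_2=\mathbf n\times\mathbf e_1$. Between two-component spinors, the transverse vector current is proportional to $\boldsymbol\sigma_\perp$, and the spatial axial current to $i\beta\,\mathbf n\times\boldsymbol\sigma$. The time component produces only the spin singlet. The spatial hadronic current lies in the decay plane, so the polarization vector of the spin triplet has the transverse part
\beq
\mathbf v_\perp\propto C_9^\tau\,\mathbf e_1+i\beta\,C_{10}^\tau\,\mathbf e_2\,,
\eeq
up to the orientation of $\mathbf e_2$. The symmetric spin correlation tensor is $-2\,\re(v_iv_j^*)$ plus a multiple of $\delta_{ij}$, since singlet--triplet interference is antisymmetric. Its transverse principal axes are therefore rotated from $\mathbf e_{1,2}$ by an angle $\varphi$, with
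\beq
|\tan2\varphi|=\left|\frac{2\beta\,\im(C_9^{\tau*}C_{10}^\tau)}{|C_9^\tau|^2-\beta^2|C_{10}^\tau|^2}\right|.
\eeq
Real couplings give no rotation. Equation (\ref{eq:solution}) gives $|\varphi|=\arctan\beta$, independently of $C$ and of the form factors.

The effects in other channels are moderate. A $W$ loop generates~\cite{Balta}
\beq
c_\nu^{\tau\tau}=-\frac{3\alpha}{4\pi\sin^2\theta_W}\ln\frac{\Lambda^2}{m_W^2}\;c_L\simeq-0.04\,c_L\,,
\eeq
so that $R^\nu_{K^{(*)}}\simeq1.2$. This respects the $K^*$ limit, but does not explain $R^\nu_K=2.93\pm0.90$, which lies $1.9\sigma$ higher. In $B\to\tau\nu$, the relative amplitude is $\epsilon\,V_{us}V_{cb}/(V_{cs}V_{ub})$. The rate is multiplied by 0.91 for the upper sign in Eq.~(\ref{eq:solution}) and by 1.34 for the lower one, and both values are allowed~\cite{PDG}. At equal $\CU$, the NP rate for $b\bar s\to\tau\tau$ at the LHC equals that of the left-handed scenario, because $|c_L|^2+|c_R|^2=C^2$. The squared NP amplitude for $b\bar c\to\tau\nu$ is halved. We have not recast the collider searches.

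Two limitations remain. First, the relation $c_R=\mp ic_L$ is imposed at the mediator scale, as the equality of coefficients was in Ref.~\cite{CKMS}, and we have not derived it from a symmetry. A fractional departure $\delta$ gives $|h|\simeq1.3\,|\delta|$ for $m=1.5$~TeV. Real $\delta$ shifts the mixing phase, and must be no larger than a few percent. If the two chiralities have mediators of different mass, the condition becomes $m_L^2c_L^2+m_R^2c_R^2=0$. The relative phase is then still $\pi/2$, and $|C_{10}^\tau|=|C_9^\tau|$ still holds.

Second, mediators generate further operators. The leptoquarks $S_1$ and $S_3$ can supply the first term of Eq.~(\ref{eq:model})~\cite{CMO}, and $R_2$ the second~\cite{CFS}. They also induce quark-flavor-diagonal terms, which are strongly constrained by $D$ mixing, $Z\to\tau\tau$ and $pp\to\tau\tau$. We have not shown that a complete model meets these constraints at the best-fit point.

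In summary, a relative phase of $\pi/2$ between two tau operators removes their leading contribution to meson mixing and preserves their contribution to $C_9$. The resulting one-parameter theory reduces $\chi^2$ from 86 or 75, depending on the data set, to 1.1, and needs neither lepton mixing nor new fermions. An order-of-magnitude gain in sensitivity to $B\to K^*\tau\tau$ would reveal the predicted signal or exclude the theory.

\end{document}
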